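\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\J{\mathbb{J}}
\def\M{\mathcal{M}}
\def\Ham{\mathcal{H}}
\def\Orb{\mathcal{O}}
\def\s{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\red{\mathrm{red}}
\def\nh{\mathrm{nh}}
\def\At{\mathrm{At}}
\def\ad{\mathrm{ad}}
\def\pr{\mathrm{pr}}
\def\br{\{\cdot,\cdot\}}
\def\lb{[\![}
\def\rb{]\!]}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Hamiltonization of nonholonomic systems with symmetry:\\ necessary and sufficient conditions}
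\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the reduced dynamics of a nonholonomic system with symmetry is described, for all invariant potentials, by a twisted Poisson bracket, and when by a conformally Poisson bracket. The Hamiltonian is the energy, while the bracket and the conformal factor are arbitrary. A twisted Poisson bracket exists if and only if the momentum equation is that of a transitive Lie algebroid. It can then be obtained by an explicit gauge transformation, and we compute its almost symplectic leaves. Neither the vertical-symmetry condition nor the existence of gauge momenta is needed. As an application, we prove that for $n\geq 4$ the $n$-dimensional Chaplygin ball admits a conformally Poisson bracket only when its inertia operator is bi-invariant. For a physical inhomogeneous ball we also show that no nonzero momentum level can be Hamiltonized by a semi-basic gauge transformation and a change of time.
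\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system can be written with a bracket that violates the Jacobi identity. After reduction by a group $G$ of symmetries, they can sometimes be written with a Poisson bracket and a new time. This is called {\it Hamiltonization}. A weaker property is the existence of a {\it twisted Poisson} bracket \cite{SW}, which foliates the reduced space by almost symplectic leaves that carry the motion. The usual way to look for such brackets is to modify the nonholonomic bracket by a {\it dynamical gauge transformation} before reducing \cite{BGN}.

Several sufficient conditions for a twisted Poisson bracket are known. Building on \cite{Bal,HGN}, Balseiro and Fernandez \cite[Theorems 3.12 and 4.5]{BF} assume the {\it vertical-symmetry condition}, which makes the system Chaplygin for a normal subgroup of $G$. They also assume that a certain 2-form is basic, possibly after a gauge transformation. They conclude that the reduced bracket is twisted Poisson and that its leaves are Marsden--Weinstein quotients. Later work starts instead from {\it horizontal gauge momenta}, a class of first integrals linear in the velocities. Garc\'ia-Naranjo and Montaldi \cite{GM} turn invariant gauge momenta into Casimirs by means of a 3-form. When there are as many of these as possible, Balseiro and Yapu \cite{BY} obtain a twisted Poisson bracket, whose leaves are described in \cite{BGTZ,BM}; conditions that produce such integrals are given in \cite{BS}. When the hypotheses of these results fail, they do not say whether some other bracket would do.

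In this paper we give conditions that are both necessary and sufficient, allowing every smooth bracket on the reduced space. Let $x\in Q/G$ be the shape and $m$ the nonholonomic momentum. The {\it momentum equation} of \cite{BKMM} has the form
$$
\nabla_t\, m=(\mbox{quadratic in } m)+(\mbox{quadratic in }\dot x)
$$
for a linear connection $\nabla$. Our main result, Theorem~\ref{T:twisted}, says that a twisted Poisson bracket describing the dynamics for all invariant potentials exists exactly when this equation reads $\nabla_t m=\ad^*_{m^\sharp}m$ for some transitive Lie algebroid. Its isotropy Lie algebra need not be related to $G$. In the situation of \cite{BF} it is the Lie algebra of the residual group, and in that of \cite{BY} it is abelian. Theorem~\ref{T:conformal} is the corresponding characterization of Hamiltonizable systems. Throughout, the action is free and the Hamiltonian is the energy.

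Necessary conditions make it possible to prove that a system is not Hamiltonizable, and we apply them to the $n$-dimensional Chaplygin ball of Fedorov and Kozlov \cite{FK}. The case $n=3$ was Hamiltonized by Borisov and Mamaev \cite{BorMa}. For $n\geq4$, the homogeneous ball is treated in \cite{HGN}, and Jovanovi\'c \cite{Jov} Hamiltonized the zero momentum level for a special family of inertia operators. Both papers leave the general problem open; see also the introduction of \cite{GM}. We solve it on the full reduced space for every inertia operator (Theorem~\ref{T:ball}). On individual nonzero momentum levels we solve it within the class of semi-basic gauge transformations, for all operators that are diagonal in the standard basis (Theorem~\ref{T:balllevel}). These include the physical operators and those of \cite{Jov}. We do not address integrability.

The paper is organized as follows. Section~\ref{S:setup} introduces the reduced brackets and the tensors that appear in the momentum equation. In Section~\ref{S:lin} we show that any bracket describing the motion without potential has a linear part at zero momentum, and that this linear part comes from a gauge transformation. This is the source of all the necessity statements on the full reduced space. Section~\ref{S:twisted} treats twisted Poisson brackets and their leaves, and compares the result with \cite{BF,BY}. Section~\ref{S:conf} treats conformal factors, first globally and then on a single leaf. Section~\ref{S:ex} contains two examples: a Hamiltonian system with no invariant gauge momenta, and the Chaplygin ball.

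\section{Nonholonomic systems and reduced brackets}\label{S:setup}

\subsection{Reduction by symmetries}

Consider a Lagrangian $L=\frac12\kappa-U$ on a manifold $Q$, where $\kappa$ is a Riemannian metric, and a constraint subbundle $D\subset TQ$. We suppose that $\kappa$, $U$ and $D$ are invariant under a free and proper action of a Lie group $G$, and that $\Sigma=Q/G$ is connected, of dimension $d$. Let $V\subset TQ$ be tangent to the orbits. As in \cite{BF}, we make the {\it dimension assumption} $TQ=D+V$; its necessity is discussed in Proposition~\ref{P:dim}. We write $k$ for the rank of $D\cap V$.

The sections of the vector bundle $E=D/G\to\Sigma$ are the invariant vector fields in $D$. Projecting them to $\Sigma$ defines the {\it anchor} $a:E\to T\Sigma$, and the dimension assumption says that $a$ is onto. The constraint phase space is $\M\simeq D^*$, so that $\M/G=E^*$. A section $e$ of $E$ defines a linear function $\ell_e$ on $E^*$. The reduced vector field is denoted by $X_\red$ and the reduced energy by $\Ham=K+U$, with $K$ the kinetic energy. When $U=0$ we write $X_0$ for $X_\red$ and speak of the {\it free dynamics}.

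By a {\it bracket} we mean the almost Poisson bracket of a smooth bivector field, and we put $X_f=\{\cdot,f\}$. A bracket on $E^*$ {\it describes the dynamics} if $X_\Ham=X_\red$, and it {\it describes the free dynamics} if $X_K=X_0$. It is {\it conformally Poisson} if $N\br$ is Poisson for some smooth function $N>0$. It is {\it $\phi$-twisted Poisson} if $\phi$ is a closed 3-form and
\begin{equation}\label{E:tw}
\{f_1,\{f_2,f_3\}\}+\mbox{cyclic}=\phi(X_{f_1},X_{f_2},X_{f_3}).
\end{equation}
In that case its characteristic distribution is integrable and the leaves are almost symplectic \cite{SW}.

\head{Linear brackets.} A skew-symmetric bracket $[\cdot,\cdot]$ on $\Gamma(E)$ that satisfies the Leibniz rule with anchor $a$ defines a {\it linear bracket} on $E^*$ by
\begin{equation}\label{E:linear}
\{f,f'\}=0,\qquad \{f,\ell_e\}=a(e)f,\qquad \{\ell_e,\ell_{e'}\}=-\ell_{[e,e']}\qquad (f,f'\in C^\infty(\Sigma)).
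\end{equation}
The latter is Poisson if and only if $[\cdot,\cdot]$ is a Lie algebroid bracket. Using the Lie bracket of vector fields on $Q$, set
$$
c(e_1,e_2,e_3)=\kappa([e_1,e_2],e_3).
$$
The reduced nonholonomic bracket is the linear bracket of $[\cdot,\cdot]_D$, where $\kappa([e_1,e_2]_D,e_3)=c(e_1,e_2,e_3)$; see \cite{LMM} or \cite[Sec.~2]{GM}.

\head{Gauge transformations.} For a 3-form $\Lambda\in\Gamma(\wedge^3E^*)$, define $[\cdot,\cdot]_\Lambda$ by
$$
\kappa([e_1,e_2]_\Lambda,e_3)=(c+\Lambda)(e_1,e_2,e_3),
$$
and let $\br_\Lambda$ be its linear bracket. This bracket describes the dynamics for every invariant potential. It is the reduction of the dynamical gauge transformation of $\br_\nh$ by the semi-basic 2-form $-\Lambda(\cdot,\cdot,v)$ on $\M$, where $v$ is the velocity \cite[Sec.~3]{GM}.

We also use gauge transformations on $E^*$, which need not preserve the dynamics. A form $\beta\in\Omega^2(\Sigma,E)$ defines, by pairing, a semi-basic 2-form $\hat\beta$ on $E^*$. The gauge transformation of a linear bracket by $-\hat\beta$ is $\{f,f'\}-\hat\beta(X_f,X_{f'})$. A gauge transformation by $B$ turns a $\phi$-twisted bracket into a $(\phi-dB)$-twisted one \cite{SW}. In terms of the brackets on $\Gamma(E)$, this gives
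\begin{equation}\label{E:SW}
[\cdot,\cdot]\ \mbox{ is $\phi$-twisted}\quad\Longrightarrow\quad [\cdot,\cdot]+\beta(a\,\cdot,a\,\cdot)\ \mbox{ is $(\phi+d\hat\beta)$-twisted}.
\end{equation}

\subsection{The momentum equation}

Let $\s=\ker a=(D\cap V)/G$. For $u\in T\Sigma$, let $u^h\in E$ be the vector orthogonal to $\s$ with $a(u^h)=u$, and put $\bar\kappa(u,w)=\kappa(u^h,w^h)$. Thus $E^*=T^*\Sigma\oplus\s^*$. We write its points as $(p,m)$, and we let $m^\sharp\in\s$ be the vector dual to $m$ under $\kappa$. For sections $\xi,\eta,\zeta$ of $\s$ and vector fields $u,w,z$ on $\Sigma$, define
\begin{equation}\label{E:tensors}
\begin{aligned}
\kappa(\mu_0(\xi,\eta),\zeta)&=c(\xi,\eta,\zeta),\\
\kappa(\nabla_u\xi,\eta)&=c(u^h,\xi,\eta)-c(\xi,\eta,u^h),\\
\bar\kappa(A_\xi u,w)&=\tfrac12\big(c(u^h,\xi,w^h)+c(w^h,\xi,u^h)\big),\\
\kappa(\Phi(u,w),\xi)&=c(u^h,w^h,\xi)+\tfrac12\big(c(u^h,\xi,w^h)-c(w^h,\xi,u^h)\big),\\
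\bar\kappa(T(u,w),z)&=c(u^h,w^h,z^h)-\bar\kappa([u,w],z).
\end{aligned}
\end{equation}
By the Leibniz rule, $\nabla$ is a linear connection on $\s$ and the other four objects are tensors. Here $\mu_0$ is a skew-symmetric product on $\s$, $A_\xi$ is a symmetric endomorphism of $T\Sigma$, $\Phi\in\Omega^2(\Sigma,\s)$ and $T\in\Omega^2(\Sigma,T\Sigma)$. We denote by $R(u,w)=[\nabla_u,\nabla_w]-\nabla_{[u,w]}$ the curvature of $\nabla$.

Forms $\lambda\in\Gamma(\wedge^3\s^*)$ and $\theta\in\Omega^3(\Sigma)$ are regarded as 3-forms on $E$ through the orthogonal splitting. We write $\lambda^\sharp$ and $\theta^\sharp$ for the result of raising their last index. Let $\Lambda_0$ be the 3-form with no components of these two types and with
$$
\Lambda_0(\xi,\eta,u^h)=-c(\xi,\eta,u^h),\qquad \Lambda_0(u^h,\xi,w^h)=-\tfrac12\big(c(u^h,\xi,w^h)-c(w^h,\xi,u^h)\big).
$$

\begin{lemma}\label{L:normal}
\begin{enumerate}
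\item[$(i)$] Adding a 3-form to $c$ does not change $\nabla$, $A$ or $\Phi$, and changes $\mu_0$ and $T$ by terms $\lambda^\sharp$ and $\theta^\sharp$.
\item[$(ii)$] For $\Lambda=\Lambda_0+\lambda+\theta$,
\begin{equation}\label{E:normal}
\begin{gathered}
[\xi,\eta]_\Lambda=(\mu_0+\lambda^\sharp)(\xi,\eta),\qquad [u^h,\xi]_\Lambda=\nabla_u\xi+(A_\xi u)^h,\\
[u^h,w^h]_\Lambda=\big([u,w]+(T+\theta^\sharp)(u,w)\big)^h+\Phi(u,w).
\end{gathered}
\end{equation}
\item[$(iii)$] If $\Lambda$ is a 3-form with $[\xi,e]_\Lambda\in\Gamma(\s)$ for all $\xi\in\Gamma(\s)$ and $e\in\Gamma(E)$, then $A=0$ and $\Lambda$ is as in $(ii)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The combinations of $c$ that define $\nabla$, $A$ and $\Phi$ vanish on alternating forms, which gives $(i)$. For $(ii)$, note that $(c+\Lambda)(\xi,\eta,u^h)=0$ and $(c+\Lambda)(u^h,\xi,w^h)=\bar\kappa(A_\xi u,w)$. The other components are read from \eqref{E:tensors} with $c+\Lambda$ in place of $c$. The hypothesis of $(iii)$ says that $(c+\Lambda)(\xi,\eta,u^h)$ and $(c+\Lambda)(u^h,\xi,w^h)$ vanish. The part of the second expression symmetric in $u,w$ gives $A=0$. The remaining equations say that $\Lambda$ and $\Lambda_0$ have the same mixed components.
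\end{proof}

In an orthonormal frame $e_\alpha$ of $E$, we have $\{\ell_\xi,\Ham\}_\Lambda=\sum_\alpha\ell_{e_\alpha}\ell_{[e_\alpha,\xi]_\Lambda}$. Hence \eqref{E:normal} gives the momentum equation, which does not involve $U$:
\begin{equation}\label{E:mom}
\frac{d}{dt}\langle m,\xi\rangle=\langle m,\nabla_{\dot x}\xi\rangle+\langle m,\mu_0(m^\sharp,\xi)\rangle+\bar\kappa(A_\xi\dot x,\dot x).
\end{equation}
A first integral $\ell_\xi$ with $\xi\in\Gamma(\s)$ is an {\it invariant horizontal gauge momentum}. The three terms in \eqref{E:mom} have different degrees in $\dot x$, so $\ell_\xi$ is one if and only if each term vanishes identically.

\section{Linearization of reduced brackets}\label{S:lin}

Let $\delta_t$ be multiplication by $t$ on $E^*$, and let $\Delta$ be the Euler vector field. Given any bracket on $E^*$ and $t>0$, put
$$
\{f,f'\}^t=t\,\{f\circ\delta_{1/t},f'\circ\delta_{1/t}\}\circ\delta_t .
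$$
This is the rescaling that linearizes a Poisson structure along a coisotropic submanifold (cf.\ \cite{Wei}). We show that the dynamics forces the zero section to be coisotropic and determines the limit up to a 3-form.

\begin{proposition}\label{P:lin}
Let $\br$ be a bracket on $E^*$ that describes the free dynamics. Then there is a 3-form $\Lambda$ such that $\br^t\to\br_\Lambda$ as $t\to0$, with all derivatives, uniformly on compact sets. Moreover:
\begin{enumerate}
\item[$(i)$] If $N\br$ is Poisson, then so is $N_0\br_\Lambda$, where $N_0\in C^\infty(\Sigma)$ is the restriction of $N$ to the zero section.
\item[$(ii)$] If $\br$ is twisted Poisson, then $\br_\Lambda$ is $d\hat\beta$-twisted Poisson for some $\beta\in\Omega^2(\Sigma,E)$.
\end{enumerate}
Only $(ii)$ uses the dimension assumption.
\end{proposition}

\begin{proof}
Take coordinates $x^i$ on $\Sigma$ and a local orthonormal frame $e_\alpha$. Put $z_\alpha=\ell_{e_\alpha}$, so that $K=\frac12\sum z_\alpha^2$. Summing over repeated indices, the equation $X_K=X_0$ reads
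$$
\{x^i,z_\beta\}z_\beta=a^i_\beta z_\beta,\qquad \{z_\alpha,z_\beta\}z_\beta=-c_{\alpha\beta\gamma}z_\beta z_\gamma .
$$
The terms of first order in $z$ give $\{x^i,z_\beta\}=a^i_\beta$ and $\{z_\alpha,z_\beta\}=0$ at $z=0$. Write $\{z_\alpha,z_\beta\}=-(c+\Lambda)_{\alpha\beta\gamma}z_\gamma+O(|z|^2)$. Then $\Lambda_{\alpha\beta\gamma}$ is skew in $\alpha,\beta$, and the terms of second order show that it is skew in $\beta,\gamma$. So it is alternating. The components of $\br^t$ are
$$
t\,\{x^i,x^j\}(x,tz),\qquad \{x^i,z_\alpha\}(x,tz),\qquad t^{-1}\{z_\alpha,z_\beta\}(x,tz).
$$
They extend smoothly to $t=0$, where they are the components of $\br_\Lambda$. Since $\br^t$ is globally defined, so is $\Lambda$.

$(i)$ The bracket $(N\circ\delta_t)\br^t$ is the rescaling of $N\br$, hence Poisson. Now let $t\to0$.

$(ii)$ If $\br$ is $\phi$-twisted, then $\br^t$ is $t^{-1}\delta_t^*\phi$-twisted. Expand $\delta_t^*\phi=\phi_0+t\phi_1+O(t^2)$. Here $\phi_0$ is the pullback of a 3-form on $\Sigma$, and $\phi_1$ is closed and homogeneous of degree one. Write \eqref{E:tw} for $\br^t$ and three functions $\ell_{e_1},\ell_{e_2},\ell_{e_3}$, multiply by $t$ and let $t\to0$. This gives $\phi_0(ae_1,ae_2,ae_3)=0$. As $a$ is onto, $\phi_0=0$. We can therefore pass to the limit in \eqref{E:tw}, and $\br_\Lambda$ is $\phi_1$-twisted. Locally $\phi_1=z_\alpha\psi^\alpha+dz_\alpha\wedge\beta^\alpha$, with forms $\psi^\alpha,\beta^\alpha$ on $\Sigma$. Thus ${\bf i}_\Delta\phi_1=z_\alpha\beta^\alpha=\hat\beta$ for a globally defined $\beta$, and $\phi_1=\pounds_\Delta\phi_1=d\hat\beta$.
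\end{proof}

\begin{proposition}\label{P:dim}
Drop the dimension assumption, and suppose that the vector fields $a(e)$ and their iterated Lie brackets span $T\Sigma$; this holds if $D$ is bracket generating. Suppose that the free dynamics is described by a conformally Poisson bracket, or by a twisted Poisson bracket obtained by reducing an invariant gauge transformation of $\br_\nh$. Then the dimension assumption holds.
\end{proposition}

\begin{proof}
In the first case, $N_0a$ is the anchor of a Lie algebroid by Proposition~\ref{P:lin}$(i)$. So $a(\Gamma(E))$ is closed under Lie brackets and $a$ is onto. In the second case the characteristic distribution is integrable. It projects into $a(E)$, because gauge transformations do not change the characteristic distribution of $\br_\nh$. By the preceding proof, $X_{\ell_e}$ is tangent to the zero section and equals $a(e)$ there. Hence the iterated brackets of the fields $a(e)$ take values in $a(E)$, and again $a$ is onto.
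\end{proof}

\begin{remark}\label{R:sharp}
We require brackets to be smooth at the zero section and to describe the free dynamics. Without these requirements no criterion of the kind given below can hold.

First, $[\Delta,X_0]=X_0$. Hence away from the zero section {\it every} free system is Hamiltonian for the rank two Poisson bivector $(2K)^{-1}X_0\wedge\Delta$. This is Hojman's construction \cite{Hoj,BBM}.

Second, fix a potential and a point of $E^*$ over which $dU\neq0$. If this point is on the zero section, there are coordinates $(s,\Ham,\dots)$ near it with $X_\red=\partial_s$, and $\partial_s\wedge\partial_\Ham$ is a Poisson bivector describing the dynamics.

On the other hand, a semi-basic gauge transformation does not change $X_U$. If it is dynamical for one potential, it is therefore dynamical for $U=0$. Our results thus apply to all invariant semi-basic dynamical gauge transformations, linear in the momenta or not, for any given potential.
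\end{remark}

\section{Twisted Poisson brackets and their leaves}\label{S:twisted}

\head{Lie pairs.} Let $\mu$ be a skew-symmetric product on $\s$ and let $F\in\Omega^2(\Sigma,\s)$. We call $(\mu,F)$ a {\it Lie pair} for $\nabla$ if
\begin{equation}\label{E:pair}
\mu\ \mbox{ satisfies the Jacobi identity},\qquad \nabla\mu=0,\qquad R(u,w)=\mu(F(u,w),\cdot),\qquad d^\nabla F=0 .
\end{equation}
These are the structure equations of a transitive Lie algebroid \cite{Mac}. Precisely, consider a bracket on $\Gamma(E)$ whose anchor is onto with kernel $\s$, and let $u\mapsto\tilde u$ be a splitting of the anchor. The bracket is a Lie algebroid bracket if and only if it has the form
\begin{equation}\label{E:algebroid}
[\xi,\eta]=\mu(\xi,\eta),\qquad [\tilde u,\xi]=\nabla_u\xi,\qquad [\tilde u,\tilde w]=\widetilde{[u,w]}+F(u,w),
\end{equation}
for some connection $\nabla$ and some Lie pair for it. Indeed, \eqref{E:algebroid} says that the anchor preserves brackets, and \eqref{E:pair} lists the Jacobi identities with zero, one, two and three arguments of the form $\tilde u$.

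From now on $\nabla$ is the connection in \eqref{E:tensors}. We say that $\mu$ is {\it compatible} if
$$
\kappa(\mu(\xi,\eta),\eta)=c(\xi,\eta,\eta)\qquad\mbox{for all }\xi,\eta\in\s,
$$
that is, if $\mu=\mu_0+\lambda^\sharp$ for some $\lambda\in\Gamma(\wedge^3\s^*)$. We write $\langle\ad^*_\xi m,\eta\rangle=\langle m,\mu(\xi,\eta)\rangle$.

\begin{theorem}\label{T:twisted}
The following are equivalent.
\begin{enumerate}
\item[$(i)$] Some twisted Poisson bracket on $\M/G$ describes the free dynamics.
\item[$(ii)$] There is a 3-form $\Lambda$ such that $\br_\Lambda$, which describes the dynamics for every invariant potential, is twisted Poisson.
\item[$(iii)$] $A=0$ and there is a Lie pair $(\mu,F)$ with $\mu$ compatible. Equivalently, the momentum equation is $\nabla_tm=\ad^*_{m^\sharp}m$ for some Lie pair.
\end{enumerate}
Given $(iii)$, with $\mu=\mu_0+\lambda^\sharp$, one can take $\Lambda=\Lambda_0+\lambda$. The twisting form is then $d\big(\langle p,T\rangle+\langle m,\Phi-F\rangle\big)$.
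\end{theorem}

\begin{proof}
The two forms of $(iii)$ agree by \eqref{E:mom}, and $(ii)$ clearly implies $(i)$.

Assume $(i)$. By Proposition~\ref{P:lin}, some $\br_\Lambda$ is $d\hat\beta$-twisted. By \eqref{E:SW}, $[\cdot,\cdot]_\Lambda-\beta(a\,\cdot,a\,\cdot)$ is a Lie algebroid bracket with anchor $a$. It coincides with $[\cdot,\cdot]_\Lambda$ when one argument lies in $\s$, so Lemma~\ref{L:normal}$(iii)$ applies. Thus $A=0$ and $\Lambda=\Lambda_0+\lambda+\theta$. Now compare \eqref{E:normal} with \eqref{E:algebroid} for $\tilde u=u^h$. The connection of the Lie algebroid is $\nabla$, and its Lie pair has $\mu=\mu_0+\lambda^\sharp$. This is $(iii)$.

Assume $(iii)$, and let $\Lambda=\Lambda_0+\lambda$. By \eqref{E:normal}, $[\cdot,\cdot]_\Lambda$ is the sum of the Lie algebroid bracket \eqref{E:algebroid} and $\beta(a\,\cdot,a\,\cdot)$, where $\beta=T^h+\Phi-F$. By \eqref{E:SW}, it is $d\hat\beta$-twisted.
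\end{proof}

\head{The almost symplectic leaves.} Fix a Lie pair as in $(iii)$ and $\Lambda=\Lambda_0+\lambda$. On $\s^*$, consider the $\nabla$-horizontal lifts $u^\nabla$ of vector fields on $\Sigma$ and the vertical fields $m\mapsto\ad_\xi^*m$. We call an orbit $\Orb$ of this family of vector fields a {\it momentum level}. It submerses onto $\Sigma$, and the components of its fibres are coadjoint orbits. Let $\varpi$ be the 2-form on $\Orb$ that vanishes on contraction with horizontal vectors and satisfies $\varpi(\ad^*_\xi m,\ad^*_\eta m)=-\langle m,\mu(\xi,\eta)\rangle$. Let $\Omega_\Sigma$ be the canonical form on $T^*\Sigma$.

\begin{theorem}\label{T:leaves}
The leaves of $\br_\Lambda$ are the manifolds $T^*\Sigma\times_\Sigma\Orb$, where $\Orb$ is a momentum level, with the almost symplectic forms
$$
\omega_\Orb=\Omega_\Sigma+\varpi+\langle m,\Phi\rangle+\langle p,T\rangle .
$$
\end{theorem}

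\begin{proof}
Use canonical coordinates $(x^i,p_i)$ on $T^*\Sigma$. Write $\nabla_i=(\partial/\partial x^i)^\nabla$ and $b=\langle m,\Phi\rangle+\langle p,T\rangle$, with components $b_{ij}$. From \eqref{E:linear} and \eqref{E:normal},
\begin{equation}\label{E:fields}
X_{x^i}=-\partial_{p_i},\qquad X_{p_i}=\nabla_i+b_{ij}\partial_{p_j},\qquad X_{\ell_\xi}=\ad^*_\xi m-\langle m,\nabla_{\partial/\partial x^j}\xi\rangle\,\partial_{p_j}.
\end{equation}
These fields span the same distribution as $\partial_{p_i}$, $\nabla_i$ and $\ad_\xi^*m$, which identifies the leaves. With $\Omega_\Sigma=dx^j\wedge dp_j$, we find
$$
\omega_\Orb(X_{p_i},X_{p_j})=-2b_{ij}+b_{ij},\qquad \omega_\Orb(X_{p_i},X_{\ell_\xi})=-\langle m,\nabla_{\partial/\partial x^i}\xi\rangle,\qquad \omega_\Orb(X_{\ell_\xi},X_{\ell_\eta})=-\langle m,\mu(\xi,\eta)\rangle,
$$
and ${\bf i}_{X_{x^i}}\omega_\Orb=dx^i$. Hence $\omega_\Orb(X_f,X_{f'})=\{f,f'\}_\Lambda$ for all $f,f'$.
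\end{proof}

\begin{remark}
The same computation shows that $\Omega_\Sigma+\varpi+\langle m,F\rangle$ is the symplectic form on the leaves of the Lie algebroid \eqref{E:algebroid}. Over a contractible open set, a transitive Lie algebroid is the Atiyah algebroid of a principal bundle \cite{Mac}, and these leaves are Marsden--Weinstein quotients of its cotangent bundle. So the description in \cite{BF} is locally valid whenever Theorem~\ref{T:twisted} applies, provided that the residual symmetry group is replaced by a group integrating $\mu$.
\end{remark}

\head{Gauge momenta.} The next result contains a converse to the theorem of \cite{BY}.

\begin{corollary}\label{C:regular}
The following are equivalent.
\begin{enumerate}
\item[$(i)$] Some twisted Poisson bracket of constant rank describes the free dynamics.
\item[$(ii)$] $A=0$, $R=0$, and $c(\xi,\eta,\eta)=0$ for all $\xi,\eta\in\s$.
\item[$(iii)$] Over a neighbourhood of each point of $\Sigma$ there are $k$ invariant horizontal gauge momenta with pointwise independent generators.
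\end{enumerate}
If $k=1$, the words ``of constant rank'' can be omitted.
\end{corollary}

\begin{proof}
Conditions $(ii)$ and $(iii)$ are equivalent by \eqref{E:mom}. Under $(ii)$ we can take $\mu=0$ and $F=0$, and all the leaves have dimension $2d$.

Assume $(i)$. On the zero section the matrix of the bracket is $\left(\begin{smallmatrix}*&a\\-a^T&0\end{smallmatrix}\right)$, which has rank $2d$. So every $\br^t$ has rank $2d$, and the limit $\br_\Lambda$ has rank at most $2d$. By the proof of Theorem~\ref{T:twisted}, $A=0$ and the restriction $\mu$ of $[\cdot,\cdot]_\Lambda$ to $\s$ is compatible and belongs to a Lie pair. The rank of $\br_\Lambda$ is $2d+\dim\ad^*_\s m$. Hence $\mu=0$, and $(ii)$ follows. If $k=1$, then $\mu=0$ in every Lie pair.
\end{proof}

\head{The vertical-symmetry condition.} Suppose, as in \cite{BF}, that $TQ=D\oplus W$, where $W$ is tangent to the orbits of a closed normal subgroup $G_W$. Put $\bar Q=Q/G_W$ and $H=G/G_W$, and let $\bar J:T^*\bar Q\to\mathfrak h^*$ be the canonical momentum map. The compressed dynamics $\bar X_\nh$ is given by the 2-form $\Omega_{\bar Q}-\overline{\langle\mathcal J,\mathcal K_W\rangle}$, where $\mathcal K_W$ is the curvature of $D$ and $\mathcal J$ is the momentum map on $\M$. Theorem 4.5 of \cite{BF} assumes that there is a 2-form $\bar B$ with
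\begin{equation}\label{E:BF}
{\bf i}_{\bar X_\nh}\bar B=0\qquad\mbox{and}\qquad \overline{\langle\mathcal J,\mathcal K_W\rangle}+\bar B\ \mbox{ basic for } T^*\bar Q\to T^*\bar Q/H .
\end{equation}

\begin{corollary}
A 2-form satisfying \eqref{E:BF} exists if and only if $\bar J$ is conserved. In that case it can be chosen semi-basic and linear in the momenta.
\end{corollary}

\begin{proof}
Necessity is \cite[Corollary 4.4]{BF}. For the converse, let $\tau(e_1,e_2,e_3)=\kappa(P_W[e_1,e_2],e_3)$, where $P_W$ is the projection along $D$. This is a tensor on $E=T\bar Q/H$, and $\overline{\langle\mathcal J,\mathcal K_W\rangle}=-\tau(\cdot,\cdot,v)$. The canonical flow of the energy conserves $\bar J$. So $\bar X_\nh$ conserves it if and only if $\tau(\xi,v,v)=0$ for all $\xi\in\s$ and $v\in E$. In that case $\tau(\xi,\cdot,\cdot)$ is skew. As $\tau$ is also skew in its first two arguments, there is a 3-form $\Lambda$ with $\Lambda(\xi,\cdot,\cdot)=-\tau(\xi,\cdot,\cdot)$ for all $\xi\in\s$. Take $\bar B=-\Lambda(\cdot,\cdot,v)$. It annihilates $\bar X_\nh$, and $-(\tau+\Lambda)(\cdot,\cdot,v)$ is invariant and annihilates the $H$-orbits.
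\end{proof}

A form with these properties was constructed in \cite[Sec.~3]{HGN} for systems with internal symmetries, on the complement of the relative equilibria.

\section{The conformal factor}\label{S:conf}

\subsection{Hamiltonization on the reduced space}

\begin{theorem}\label{T:conformal}
The following are equivalent.
\begin{enumerate}
\item[$(i)$] Some conformally Poisson bracket on $\M/G$ describes the free dynamics.
\item[$(ii)$] There are a 3-form $\Lambda$ and a positive $N\in C^\infty(\Sigma)$ such that $N\br_\Lambda$ is Poisson. In particular, the system is Hamiltonizable for every invariant potential.
\item[$(iii)$] $A=0$, and there are a positive $N\in C^\infty(\Sigma)$ and a compatible $\mu$ such that $(N\mu,\Phi/N)$ is a Lie pair and, for all $u,w$,
\begin{equation}\label{E:simple}
\bar\kappa(T(u,w),w)=u(\ln N)\,\bar\kappa(w,w)-w(\ln N)\,\bar\kappa(u,w).
\end{equation}
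\end{enumerate}
\end{theorem}

\begin{proof}
Conditions $(i)$ and $(ii)$ are equivalent by Proposition~\ref{P:lin}$(i)$. The bracket $N\br_\Lambda$ is the linear bracket of $N[\cdot,\cdot]_\Lambda$, with anchor $Na$. If it is Poisson, then Lemma~\ref{L:normal}$(iii)$ gives $A=0$ and $\Lambda=\Lambda_0+\lambda+\theta$. So assume these two facts, put $\mu=\mu_0+\lambda^\sharp$, and split $Na$ by $\tilde u=u^h/N$. By \eqref{E:normal} and the Leibniz rule,
\begin{gather*}
N[\xi,\eta]_\Lambda=N\mu(\xi,\eta),\qquad N[\tilde u,\xi]_\Lambda=\nabla_u\xi,\\
N[\tilde u,\tilde w]_\Lambda=\widetilde{[u,w]}+\frac1N\Phi(u,w)+\frac1N\big((T+\theta^\sharp)(u,w)-u(\ln N)w+w(\ln N)u\big)^h .
\end{gather*}
By \eqref{E:algebroid}, this is a Lie algebroid bracket if and only if $(N\mu,\Phi/N)$ is a Lie pair and the last term vanishes. A 3-form $\theta$ making that term vanish exists if and only if \eqref{E:simple} holds.
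\end{proof}

\begin{remark}
The unknowns in $(iii)$ are tightly constrained. If $d\geq2$, the trace of \eqref{E:simple} in $w$ determines $(d-1)\,d\ln N$, and so determines $N$ up to a constant. Since $N\mu$ is parallel, $\mu$ is then determined by its value at one point. If $k\leq2$, necessarily $\mu=\mu_0$. If $k=0$, only \eqref{E:simple} remains. It says that the gyroscopic tensor is $\phi$-simple in the sense of \cite{GMar} up to a 3-form; compare the treatment of Chaplygin multipliers in \cite{DGJ}.
\end{remark}

\subsection{Hamiltonization on a single leaf}

Theorem~\ref{T:conformal} does not decide whether one leaf, away from the zero section, can be Hamiltonized by itself. Assume that Theorem~\ref{T:twisted}$(iii)$ holds, and let $P=T^*\Sigma\times_\Sigma\Orb$ be a leaf of $\br_\Lambda$. We call a bracket $\br'$ on $P$ {\it admissible} if it describes the dynamics on $P$, for some invariant potential, and
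$$
\{f,\cdot\}'=\{f,\cdot\}_\Lambda\qquad\mbox{for all }f\in C^\infty(\Sigma).
$$
This class contains the bracket of $\omega_\Orb$ and all its semi-basic dynamical gauge transformations. It also contains the restriction of every reduced bracket that is tangent to $P$ and comes from a semi-basic dynamical gauge transformation on $\M$.

The following obstruction comes from the curvature identity for coupling brackets (cf.\ \cite{Vor}). We regard $F$ and $\Phi$ as linear maps on $\wedge^2T\Sigma$.

\begin{theorem}\label{T:level}
Suppose that $N\br'$ is Poisson for an admissible bracket $\br'$ on $P$ and a positive $N\in C^\infty(P)$. Then
$$
\big\langle m,\mu(F\sigma,\Phi\sigma)\big\rangle=0\qquad\mbox{for all }x\in\Sigma,\ m\in\Orb_x\mbox{ and }\sigma\in\wedge^2T_x\Sigma .
$$
\end{theorem}

\begin{proof}
We may assume $d\geq2$. Write $\lb\cdot,\cdot\rb=N\br'$, keep the notation of \eqref{E:fields}, and let $y,y'$ denote functions on $\Orb$. We have $\lb x^i,\cdot\rb=N\partial_{p_i}$. Also $\Ham=\frac12\bar\kappa^{ij}p_ip_j+h$ with $h\in C^\infty(\Orb)$, and we put $v^j=\bar\kappa^{ji}p_i$.

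The Jacobi identity for $x^i,x^j$ gives $[N\partial_{p_i},N\partial_{p_j}]=0$, so $N$ is independent of $p$. The identity for $x^i,y,y'$ shows that $\{y,y'\}'$ is independent of $p$. The identity for $x^i,p_j,y$ gives $N\partial_{p_i}\{p_j,y\}'=\delta_{ij}\{N,y\}'$. Hence
$$
\{y,p_j\}'=N^{-1}\{y,N\}'\,p_j+\Gamma_j(y),
$$
with $\Gamma_j(y)$ independent of $p$. Since both brackets describe the dynamics,
$$
\{y,p_j\}'v^j+\{y,h\}'=v^j\nabla_jy+\{y,h\}_\Lambda .
$$
Comparing the terms of degree two and of degree one in $p$, we get
\begin{equation}\label{E:step}
\{y,N\}'=0,\qquad \{y,p_j\}'=\nabla_jy .
\end{equation}

Put $N_i=\nabla_iN$. The Jacobi identity for $x^l,p_i,p_j$ gives $\partial_{p_l}\lb p_i,p_j\rb=\delta_{li}N_j-\delta_{lj}N_i$. Thus
$$
\lb p_i,p_j\rb=p_iN_j-p_jN_i-Nq_{ij},\qquad q_{ij}\in C^\infty(\Orb).
$$
By \eqref{E:step}, the equation $\{p_i,\Ham\}'=\{p_i,\Ham\}_\Lambda$ reduces to $\{p_i,p_j\}'v^j=-b_{ij}v^j$. Its terms of degree one in $p$ give $q_{ij}=\langle m,\Phi_{ij}\rangle$.

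Finally, the Jacobi identity for $y,p_i,p_j$, evaluated at $p=0$, reads
$$
N(N_j\nabla_iy-N_i\nabla_jy)-N^2\{y,q_{ij}\}'=N\nabla_j(N\nabla_iy)-N\nabla_i(N\nabla_jy).
$$
Therefore $\{y,q_{ij}\}'=[\nabla_i,\nabla_j]y$. For $y=\ell_\xi$ and a bivector field $\sigma$ on $\Sigma$, this says
$$
\{\ell_\xi,\ell_{\Phi\sigma}\}'=\langle m,R(\sigma)\xi\rangle=\langle m,\mu(F\sigma,\xi)\rangle .
$$
The left side vanishes for $\xi=\Phi\sigma$.
\end{proof}

\section{Examples}\label{S:ex}

On $\so(n)$ we use the product $\langle\xi,\eta\rangle=-\frac12\operatorname{tr}\xi\eta$ and the notation $u\wedge w=uw^T-wu^T$. In both examples $\Sigma=S^{n-1}$ and $\s_\gamma=\so(\gamma^\perp)=\{\xi:\xi\gamma=0\}$. We identify $\s_\gamma$ with $\wedge^2T_\gamma S^{n-1}$ and write $\pr$ for the orthogonal projection onto it.

\subsection{A Hamiltonian system without gauge momenta}

Let $n\geq4$ and $Q=S^{n-1}\times\so(n)=\{(\gamma,y)\}$, and let the abelian group $G=(\so(n),+)$ act by translations. Take
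$$
L=\tfrac12|\dot\gamma|^2+\tfrac12\big|\dot y-\tfrac12\gamma\wedge\dot\gamma\big|^2,\qquad D=\big\{\dot y-\tfrac12\gamma\wedge\dot\gamma\in\s_\gamma\big\}.
$$
Then $u^h=(u,\frac12\gamma\wedge u)$, and the Lie brackets of invariant vector fields are
$$
[\xi,\eta]=0,\qquad [u^h,\xi]=(0,u(\xi)),\qquad [u^h,w^h]=[u,w]^h+(0,u\wedge w).
$$
Hence $\mu_0=0$, $A=0$, $T=0$ and $\Phi(u,w)=u\wedge w$. The connection $\nabla_u\xi=\pr\,u(\xi)$ is the Levi-Civita connection of the round sphere on $\wedge^2TS^{n-1}$, so $R(u,w)\xi=[u\wedge w,\xi]$.

Let $\mu$ be the commutator of matrices. It is compatible, since $\langle\mu(\xi,\eta),\eta\rangle=0$. Both $\mu$ and $\Phi$ are parallel, so $(\mu,\Phi)$ is a Lie pair. By Theorem~\ref{T:conformal} with $N=1$, the reduced system is Hamiltonian for a Poisson bracket, with no change of time.

On the other hand, $\so(n-1)$ has no centre, so $\nabla$ has no nonzero local parallel section. There is thus no nonzero invariant horizontal gauge momentum, even locally, and the results of \cite{GM,BY,BGTZ,BM} do not apply. Neither do those of \cite{BF}: as $G$ is abelian, the components of $\bar J$ would be such integrals.

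\subsection{The Chaplygin ball in $\R^n$}

A balanced ball of radius $\rho$ rolls without slipping on a hyperplane with unit normal $\Gamma$ \cite{FK,Jov}. Here $Q=SO(n)\times\R^{n-1}=\{(g,r)\}$ and $G=SE(n-1)$. Put $\Omega=g^{-1}\dot g$ and $\gamma=g^{-1}\Gamma$. The constraint is $\dot r=\rho\,g\Omega\gamma$. Thus $E=S^{n-1}\times\so(n)$, with
$$
a(\Omega)=-\Omega\gamma,\qquad \kappa(\Omega,\Omega)=\langle\I\Omega,\Omega\rangle+\varepsilon|\Omega\gamma|^2 .
$$
The inertia operator $\I$ is symmetric and positive definite, and $\varepsilon>0$ is the mass times $\rho^2$. For a physical ball, $\I\Omega=\J\Omega+\Omega\J$ with $\J$ symmetric. We write $\I_\gamma=\pr\circ\I|_{\s_\gamma}$. The lift $u^h$ is characterized by $u^h\gamma=-u$ and $\pr\,\I u^h=0$.

\head{The twisted Poisson bracket.} Let $[\cdot,\cdot]_\At$ be the Atiyah algebroid bracket of $SO(n)\to S^{n-1}$; on constant sections of $E$ it is the commutator. The Lie bracket of the vector fields $(g\Omega_i,\rho\,g\Omega_i\gamma)$, with $\Omega_i$ constant, is $(g[\Omega_1,\Omega_2],2\rho\,g[\Omega_1,\Omega_2]\gamma)$. Therefore
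$$
c(\Omega_1,\Omega_2,\Omega_3)=\kappa([\Omega_1,\Omega_2]_\At,\Omega_3)+\varepsilon\big([\Omega_1,\Omega_2]\gamma,\Omega_3\gamma\big).
$$
Write $\Omega_i=\xi_i+\gamma\wedge u_i$ with $\xi_i\in\s_\gamma$ and $u_i=a(\Omega_i)$. Since $\pr[\Omega_1,\Omega_2]=[\xi_1,\xi_2]-u_1\wedge u_2$,
$$
\big([\Omega_1,\Omega_2]\gamma,\Omega_3\gamma\big)=\langle[\Omega_1,\Omega_2],\Omega_3\rangle-\langle[\xi_1,\xi_2],\xi_3\rangle+\langle u_1\wedge u_2,\Omega_3\rangle .
$$
The first two terms on the right are 3-forms. Lemma~\ref{L:normal}$(i)$ now gives the following facts. We have $A=0$, the commutator is compatible, and $\nabla_u\xi=[u^h,\xi]_\At$. Along a horizontal curve $g(t)$, the parallel sections are $g^{-1}\xi_0g$ with $\xi_0\in\so(\Gamma^\perp)$. If $F(u,w)=[u^h,w^h]_\At-[u,w]^h$, then $([\cdot,\cdot],F)$ is a Lie pair, and
\begin{equation}\label{E:ball}
\Phi=F+\varepsilon\,\I_\gamma^{-1},\qquad \bar\kappa(T(u,w),w)=\varepsilon\langle u\wedge w,w^h\rangle .
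\end{equation}
By Theorem~\ref{T:twisted}, the ball has a twisted Poisson bracket for every $n$ and $\I$. Its momentum levels correspond to the coadjoint orbits of $SO(n-1)$, and its leaves are the reduced spaces of \cite{HGN,Jov}.

We shall need the endomorphism $M=\I_\gamma F$ of $\s_\gamma$. For $\eta=g^{-1}\eta_0g$ with $\eta_0\in\so(\Gamma^\perp)$, the 1-form $\vartheta(\Omega)=\langle\I\Omega,\eta\rangle$ on $SO(n)$ annihilates horizontal vectors. Hence $\langle M(u\wedge w),\eta\rangle=-d\vartheta(u^h,w^h)$. Evaluating $d\vartheta$ on left-invariant fields, along which $\dot\eta=[\eta,\Omega]$, we obtain
\begin{equation}\label{E:M}
M(u\wedge w)=\pr\big(\I[u^h,w^h]-[\I u^h,w^h]-[u^h,\I w^h]\big),
\end{equation}
where the brackets are commutators of matrices.

\head{The conformal factor.} An operator $\I$ is {\it bi-invariant} if it commutes with the adjoint action. This means $\I=I_0\,\mathrm{Id}$ if $n\neq4$, and $\I=I_0\,\mathrm{Id}+t\,*$ if $n=4$, where $*$ is the Hodge operator. A physical inertia operator is bi-invariant only if $\J$ is scalar.

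\begin{theorem}\label{T:ball}
Let $n\geq4$. The reduced equations of the Chaplygin ball are described by a conformally Poisson bracket on $\M/G$ if and only if $\I$ is bi-invariant. In that case they are described by a Poisson bracket.
\end{theorem}

\begin{proof}
Suppose that such a bracket exists. Let $N$ and $\mu=[\cdot,\cdot]+\lambda^\sharp$ be given by Theorem~\ref{T:conformal}. Then
\begin{equation}\label{E:curv}
\mu(\Phi\sigma,\eta)=R(\sigma)\eta=[F\sigma,\eta]\qquad\mbox{for all }\sigma,\eta\in\s_\gamma .
\end{equation}
By \eqref{E:ball}, $\varepsilon[\I_\gamma^{-1}\sigma,\eta]=-\lambda^\sharp(\Phi\sigma,\eta)$, and this vector is $\kappa$-orthogonal to $\eta$. Since $\I_\gamma^{-1}$ is onto, the restriction of $\langle\I\,\cdot,\cdot\rangle$ to $\so(\gamma^\perp)$ is $SO(\gamma^\perp)$-invariant for every $\gamma$.

Consider $\langle\I(u\wedge w),u\wedge w\rangle$, for orthonormal $u,w\in\R^n$, as a function of the plane that they span. It takes the same value on two planes in a common hyperplane. Since $n\geq4$, this applies to any two planes that share a line. So the function is a constant $I_0$. By polarization,
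$$
\omega(u,w,u',w')=\langle(\I-I_0)(u\wedge w),u'\wedge w'\rangle
$$
is a 4-form on $\R^n$. Its restriction to each hyperplane is invariant under rotations. If $n\geq6$, this forces $\omega=0$. If $n=4$, then $\I-I_0$ is a multiple of $*$. In both cases $\I$ is bi-invariant.

Let $n=5$ and suppose that $\omega\neq0$. Its kernel is spanned by a unit vector $e$. The operator $\I$ equals $I_0$ on $e\wedge\R^5$, and it equals $I_0\pm t$ on the two simple ideals $\s_\pm$ of $\so(e^\perp)$, where $0<|t|<I_0$. At both points $\gamma=e$ and $\gamma=-e$ we have $u^h=\gamma\wedge u$, and \eqref{E:M} gives $M=2I_0-\I_\gamma$. By \eqref{E:ball} and \eqref{E:curv}, at both points
$$
\mu(\xi,\cdot)=r_\pm[\xi,\cdot]\quad\mbox{for }\xi\in\s_\pm,\qquad r_\pm=\frac{I_0\mp t}{I_0\mp t+\varepsilon}>0 .
$$
Parallel transport from $e$ to $-e$ is conjugation by an element of $SO(5)$ that sends $e$ to $-e$. This element reverses the orientation of $e^\perp$, so it exchanges $\s_+$ and $\s_-$. As $N\mu$ is parallel, $N(e)r_+=N(-e)r_-$ and $N(e)r_-=N(-e)r_+$. Hence $r_+=r_-$ and $t=0$, a contradiction.

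Conversely, let $\I=I_0+t\,*$, where the terms containing $t$ are absent unless $n=4$. Then $\I_\gamma=I_0$, and
$$
u^h=\gamma\wedge u-\frac{t}{I_0}*(\gamma\wedge u),\qquad \I u^h=M_0\,\gamma\wedge u,\qquad M_0=I_0-\frac{t^2}{I_0}>0 .
$$
By bi-invariance, \eqref{E:M} reduces to $M(u\wedge w)=-\pr[\I u^h,w^h]=M_0\,u\wedge w$. So $\Phi=F/r$ with the constant $r=M_0/(M_0+\varepsilon)$. The product $\mu=r[\cdot,\cdot]$ is compatible, because $\I_\gamma$ is scalar, and $(\mu,\Phi)$ is a Lie pair. Finally $\langle u\wedge w,w^h\rangle=0$, so \eqref{E:simple} holds with $N=1$.
\end{proof}

\head{Nonzero momentum levels.} We say that $\I$ is {\it diagonal} if $\I(e_i\wedge e_j)=I_{ij}\,e_i\wedge e_j$ in some orthonormal basis of $\R^n$. Physical inertia operators are diagonal. So are those for which the zero level is Hamiltonized in \cite{Jov}.

\begin{theorem}\label{T:balllevel}
Let $n\geq4$, let $\I$ be diagonal, and let $\Orb$ be any nonzero momentum level. The leaf $T^*S^{n-1}\times_{S^{n-1}}\Orb$ carries an admissible conformally Poisson bracket if and only if $\I$ is scalar.
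\end{theorem}

\begin{proof}
If $\I$ is scalar, the Poisson bracket of Theorem~\ref{T:ball} has the same leaves and is admissible on each of them. Conversely, suppose that an admissible conformally Poisson bracket exists. By Theorem~\ref{T:level} and \eqref{E:ball},
\begin{equation}\label{E:obs}
\big\langle m,[\I_\gamma^{-1}M\sigma,\I_\gamma^{-1}\sigma]\big\rangle=0\qquad\mbox{for all }m\in\Orb_\gamma,\ \sigma\in\s_\gamma .
\end{equation}

{\it Claim: if $\I_\gamma$ and $M$ are both diagonal in the basis $f_i\wedge f_j$, for an orthonormal basis $f_i$ of $\gamma^\perp$, then $M$ is scalar at $\gamma$.} Let $M_{ij}$ be the eigenvalues of $M$, and take $\sigma=f_i\wedge f_j+f_j\wedge f_l$ with $i,j,l$ distinct. The commutator in \eqref{E:obs} is a positive multiple of $(M_{ij}-M_{jl})f_i\wedge f_l$. Now $\Orb_\gamma$ is a nonzero orbit of $SO(n-1)$, a group that is transitive on orthonormal pairs. So some $m\in\Orb_\gamma$ has $\langle m,f_i\wedge f_l\rangle\neq0$. Thus $M_{ij}=M_{jl}$, and the claim follows.

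At $\gamma=e_n$ we have $e_i^h=e_n\wedge e_i$, and \eqref{E:M} gives $M(e_i\wedge e_j)=(I_{ni}+I_{nj}-I_{ij})\,e_i\wedge e_j$. By the claim, this coefficient is a constant, which we call $2J_n$. With $J_i=I_{ni}-J_n$ we get $I_{ij}=J_i+J_j$ for all $i\neq j$. In other words $\I\Omega=\J\Omega+\Omega\J$ with $\J=\operatorname{diag}(J_1,\dots,J_n)$, and \eqref{E:M} becomes
\begin{equation}\label{E:MJ}
M(u\wedge w)=2\,\pr\big(w^h\J u^h-u^h\J w^h\big).
\end{equation}

Suppose that $\J$ is not scalar, and renumber so that $J_1\neq J_n$. Put
$$
\gamma=\frac{e_1+e_n}{\sqrt2},\qquad \nu=\frac{e_1-e_n}{\sqrt2},\qquad \alpha=\frac{J_1+J_n}2,\qquad b=\frac{J_1-J_n}2\neq0 .
$$
Let $i,j$ range over $2,\dots,n-1$, and note that $\alpha+J_i=\frac12(I_{1i}+I_{ni})>0$. The vectors $\nu,e_i$ form an orthonormal basis of $\gamma^\perp$ that diagonalizes $\I_\gamma$. Their horizontal lifts are
$$
\nu^h=\gamma\wedge\nu,\qquad e_i^h=z_i\wedge e_i,\qquad\mbox{where}\quad z_i=\gamma+s_i\nu,\quad s_i=-\frac{b}{\alpha+J_i}\neq0 .
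$$
From \eqref{E:MJ},
$$
M(\nu\wedge e_i)=2(z_i,\J\gamma)\,\nu\wedge e_i,\qquad M(e_i\wedge e_j)=2(z_i,\J z_j)\,e_i\wedge e_j .
$$
The claim applies, so for all $i\neq j$
$$
0=(z_i,\J z_j)-(z_i,\J\gamma)=s_j(b+s_i\alpha)=-s_is_jJ_i .
$$
Hence $J_2=J_3=0$, which contradicts $I_{23}>0$.
\end{proof}

\begin{remark}
On a single level, Theorem~\ref{T:balllevel} makes no assertion about non-diagonal operators or about brackets that are not admissible. Some restriction on the brackets is unavoidable there, by Remark~\ref{R:sharp}, if they are allowed to be defined only on the union of the nonzero levels. Theorem~\ref{T:ball} has neither restriction.
\end{remark}

\end{document}
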